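\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\cyc}{Cyc}

\begin{document}

\title[Permutation Modules of Infinite Length]{Permutation Modules of Infinite Length in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely bounded homogeneous structure $\fa$ with finite relational signature such that, for every field $F$, the permutation module $FA$ of $\aut(\fa)$ satisfies neither the ascending nor the descending chain condition. This gives a negative answer to the finite length problem for homogeneous structures in all characteristics, including characteristic zero. The structure has $n^{O(n)}$ orbits of $n$-tuples and does not have the independence property. We also find a finitely generated submodule of $FA^3$ whose membership problem is undecidable. Consequently, no algorithm decides whether an orbit-finite system of linear equations with atoms $\fa$ is solvable over the rationals.
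\end{abstract}

\maketitle

\section{Introduction}

A structure $\fb$ has the \emph{finite length property} over a field $F$ if, for every $k$, there is a bound on the length of chains of $\aut(\fb)$-invariant subspaces in the vector space $FB^k$ with basis $B^k$. The \emph{finite length problem} asks whether every homogeneous structure with finite relational signature has this property; see~\cite{BFKM,Evans,YBK}. The study of chain conditions for these modules goes back to Camina and Evans~\cite{CaminaEvans}. The property holds over all fields for the pure set and for the ordered rationals~\cite{BFKM}. It also holds for free amalgamation classes with finitely many relations of arity at most two, with or without a generic order~\cite{YBK}. More is known in characteristic zero, where it suffices that $\fb$ can be approximated by finite substructures with few orbits~\cite{YBK}. The characteristic matters: the infinite-dimensional vector space over the two-element field fails the property in characteristic two~\cite{BFKM}. That structure, however, is not homogeneous in any finite relational signature.

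Recently, Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y~\cite{BHK} found a finitely bounded homogeneous structure with no precompact Ramsey expansion. Building on it, Carnevale, Feller, Karl, and Pinsker~\cite{CFKP} refuted Thomas' conjecture on reducts. Their Separation Lemma~\cite[Lemma~3.5]{CFKP} also implies a negative answer to the finite length problem in characteristic two, although they do not state this. The lemma concerns binary trees, and it is proved by cancelling the two children of a node against each other modulo two. It does not address characteristic zero, which is the case that arises for automata with rational weights and for rational linear equations.

We settle the problem for all fields with a single structure $\fa$. This structure is homogeneous and finitely bounded, and for every non-zero commutative ring $R$ the module $RA$ has a subquotient which is free of infinite rank and carries the trivial action (Theorem~\ref{thm:main}). So both chain conditions fail, already for $k=1$. In other respects $\fa$ is small. It has polynomially many types over finite sets, and hence it has $n^{O(n)}$ orbits of $n$-tuples and is NIP (Proposition~\ref{prop:growth}). For comparison, the random graph has $2^{\Theta(n^2)}$ orbits of $n$-tuples and has the finite length property~\cite{YBK}.

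From~\cite{CFKP} we take the device of two trees whose common levels are pairs of rationals, ordered in two ways. The products of digits along descending sequences of rationals, and the outline of the proofs of homogeneity and finite boundedness, also come from there. One could replace parities by signs if the two children of a node were distinguishable, but the digits would then be definable and the structure would have the independence property. Instead we let the children of a node be the pairs of distinct points on a circle. Any two children look alike. Nevertheless, a signed sum over four of them computes the linking number of two pairs of points, which is an invariant \emph{integer}. This classical observation is a form of the fact that the Euler cocycle of the circle has a primitive but no invariant one; see~\cite{Ghys}. We use it to assign a polynomial in $\Z[t]$ to every element of $\fa$ so that one definable signed sum of sixteen elements acts as multiplication by $t$ (Proposition~\ref{prop:shift}). All our results on modules follow from this identity.

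\subsection{Orbit-finite linear equations}
A system of linear equations is \emph{orbit-finite} if its equations and unknowns fall into finitely many orbits under the automorphisms of an underlying structure, whose elements are called \emph{atoms}. Ghosh, Hofman, and Lasota~\cite{GHL} showed that solvability of such systems is decidable when the atoms form a pure set. Asking for a solution with finitely many non-zero entries amounts to asking whether a vector lies in a finitely generated submodule of a permutation module. Evans~\cite{Evans} gave a decision procedure for this membership problem over Ramsey structures.

We show that no such procedure exists for finitely bounded homogeneous structures in general, whatever the field. There is one finitely generated submodule of $FA^3$ for which membership is undecidable (Theorem~\ref{thm:undecidable}). The reason is that multiplication by $t$ can serve as the increment of a counter.

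\subsection{Finite covers}
Over a field of prime order, the submodules of a permutation module are dual to kernels of finite covers; see~\cite{EMI}. Bodirsky and Bodor~\cite{BB} classified the invariant kernels over unary structures, and deduced that a trivial finite cover of such a structure has finitely many covering reducts. The same passage from kernels to reducts turns our theorem into the opposite statement for $\fa$, for fibres of every prime size (Corollary~\ref{cor:covers}).

\section{Preliminaries}

We let $\N=\{0,1,2,\dots\}$. Structures are relational and at most countable. The domains of $\fa$ and $\fb$ are $A$ and $B$.

\subsection{Homogeneous structures}
A structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. Suppose that $\fb$ is homogeneous and has finite signature. Then $\fb$ has quantifier elimination, and $\aut(\fb)$ has a finite number $o_n(\fb)$ of orbits on $B^n$ for each $n$; see~\cite{Cameron}. We call $\fb$ \emph{finitely bounded} if there is a $k$ such that a finite structure embeds into $\fb$ as soon as all its substructures with at most $k$ elements do.

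A formula $\psi(\bar x;\bar y)$ has the \emph{independence property} if for every $n$ there are tuples $\bar b_1,\dots,\bar b_n$ such that each subset of $\{1,\dots,n\}$ has the form $\{i \mid \psi(\bar a;\bar b_i)\}$ for some $\bar a$. A structure is \emph{NIP} if no formula has this property.

\subsection{Permutation modules}
Throughout, $R$ is a commutative ring with $1\neq 0$. If a group $G$ acts on a set $X$, then $RX$ is the free $R$-module with basis $X$, with the induced action of $G$. A \emph{submodule} of $RX$ is always meant to be $G$-invariant. It is \emph{finitely generated} if it is spanned by finitely many orbits of vectors. We identify $R(X\times Y)$ with $RX\otimes_R RY$, and we denote a vector in $\Z X$ and its image in $RX$ by the same symbol. Functions on $X$ are extended linearly to $RX$.

\subsection{Linking on the circle}
A ternary relation $C$ is a \emph{cyclic order} if
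\begin{itemize}
\item it holds only for pairwise distinct elements and is invariant under cyclic shifts,
\item exactly one of $C(r,s,u)$ and $C(r,u,s)$ holds for pairwise distinct $r,s,u$, and
\item $C(r,s,u)$ and $C(r,u,v)$ imply $C(r,s,v)$.
\end{itemize}
These axioms are universal and have at most four variables. On $\Q$ let $\cyc(r,s,u)$ mean that $r<s<u$, or $s<u<r$, or $u<r<s$. The structure $(\Q;\cyc)$ is homogeneous, and every finite cyclic order embeds into it~\cite{Cameron}.

\begin{definition}
A \emph{letter} is a pair $u=(u[1],u[2])$ of distinct rationals. The set of letters is denoted by $\Sigma$, and the \emph{blank letter} is $o:=(1,0)$. We put $\varphi(u):=1$ if $u[1]<u[2]$ and $\varphi(u):=0$ otherwise. A quadruple of letters is \emph{linked} if it has the form
$$\big((r,s),\ (r,s'),\ (r',s),\ (r',s')\big) \qquad\text{with } \cyc(r,s,r') \text{ and } \cyc(r,r',s').$$
Finally, we fix the signs $(\sigma_1,\sigma_2,\sigma_3,\sigma_4):=(1,-1,-1,1)$.
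\end{definition}

Note that $\varphi(o)=0$ and that $\sum_i\sigma_i=0$. The four letters of a linked quadruple are distinct. By density, every letter is the first entry of some linked quadruple. The function $\varphi$ is not invariant under $\aut(\Q;\cyc)$, but the following sum is.

\begin{lemma}\label{lem:link}
If $(u^1,\dots,u^4)$ is linked, then $\sum_{i=1}^4\sigma_i\varphi(u^i)=1$.
\end{lemma}

\begin{proof}
The numbers $r,s,r',s'$ are ordered in one of the following ways:
$$r<s<r'<s',\qquad s<r'<s'<r,\qquad r'<s'<r<s,\qquad s'<r<s<r'.$$
The corresponding values of $(\varphi(u^1),\dots,\varphi(u^4))$ are $(1,1,0,1)$, $(0,0,0,1)$, $(1,0,1,1)$, and $(1,0,0,0)$. In each case the signed sum is $1$.
\end{proof}

\section{Trees of Circles}\label{sect:structure}

This section introduces the structure $\fa$ and establishes its model-theoretic properties.

\subsection{The structure}
The elements of $D:=\Q^2$ are called \emph{levels}. As in~\cite{CFKP}, we order them in two ways:
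\begin{align*}
(p,q)<_1(p',q') &\iff p<p', \text{ or } p=p' \text{ and } q<q',\\
(p,q)<_2(p',q') &\iff p<p', \text{ or } p=p' \text{ and } q>q'.
\end{align*}
We add a symbol $\infty$ as the largest element to both orders. A \emph{word} is a map $x\colon D\to\Sigma$ which is blank at all but finitely many levels. Let $T$ be the set of words, and let
$$A:=\Q\times T\times T.$$
This set is countable. We write $a=(a_0,a_1,a_2)$ for its elements.

Let $c\in\{1,2\}$. For $a,b\in A$ let $\delta_c(a,b)$ be the $<_c$-least level at which the words $a_c$ and $b_c$ differ, or $\infty$ if they are equal. For $a,b,e\in A$ let $\delta_c(a,b,e)$ be the $<_c$-minimum of $\delta_c(a,b)$ and $\delta_c(a,e)$. This is the first level at which $a_c,b_c,e_c$ are not all equal.

The \emph{height functions} are the five partial functions $\lambda_0,\lambda_{11},\lambda_{12},\lambda_{21},\lambda_{22}$ from $A^2$ to $\Q$ given by
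$$\lambda_0(a,b):=a_0,\qquad \big(\lambda_{c1}(a,b),\lambda_{c2}(a,b)\big):=\delta_c(a,b)\quad\text{if } \delta_c(a,b)\neq\infty.$$

\begin{definition}\label{def:A}
The structure $\fa$ has domain $A$ and the following relations, where $\lambda,\mu$ are height functions and $c,i,j,k\in\{1,2\}$.
\begin{itemize}
\item $H_{\lambda\mu}(a,b,a',b')$ holds if $\lambda(a,b)$ and $\mu(a',b')$ are defined and $\lambda(a,b)\le\mu(a',b')$.
\item $E^c_{ij}(a,b)$ holds if $d:=\delta_c(a,b)\neq\infty$ and $a_c(d)[i]=b_c(d)[j]$.
\item $C^c_{ijk}(a,b,e)$ holds if $d:=\delta_c(a,b,e)\neq\infty$ and
$$\cyc\big(a_c(d)[i],\,b_c(d)[j],\,e_c(d)[k]\big).$$
\end{itemize}
We write $G:=\aut(\fa)$.
\end{definition}

Every $\alpha\in\aut(\Q;<)$ acts on $D$ coordinatewise and preserves both orders. Hence
$$\hat\alpha(a):=\big(\alpha(a_0),\ a_1\circ\alpha^{-1},\ a_2\circ\alpha^{-1}\big)$$
defines an automorphism of $\fa$. It satisfies $\lambda(\hat\alpha a,\hat\alpha b)=\alpha(\lambda(a,b))$ for each height function~$\lambda$.

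The next lemma says that the relations describe the letters at any level below which the words agree.

\begin{lemma}\label{lem:read}
Let $d\in D$ and let $a,b,e\in A$, not necessarily distinct, satisfy $\delta_c(a,b,e)\ge_c d$.
\begin{enumerate}
\item We have $a_c(d)[i]=b_c(d)[j]$ if and only if either $\delta_c(a,b)=d$ and $E^c_{ij}(a,b)$, or $\delta_c(a,b)>_c d$ and $i=j$.
\item We have $\cyc(a_c(d)[i],b_c(d)[j],e_c(d)[k])$ if and only if $\delta_c(a,b,e)=d$ and $C^c_{ijk}(a,b,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the value of $\delta_c$ in question is $d$, then this is Definition~\ref{def:A}. Otherwise the words involved have the same letter at $d$. Its two entries are distinct, which gives (1). No three of its entries are pairwise distinct, which gives (2).
\end{proof}

\subsection{Homogeneity and finite boundedness}

\begin{proposition}\label{prop:hom}
The structure $\fa$ is homogeneous.
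\end{proposition}

\begin{proof}
Let $f\colon B\to B'$ be an isomorphism between finite substructures of $\fa$. The relations $H_{\lambda\mu}$ ensure that $\lambda(a,b)\mapsto\lambda(fa,fb)$, for $a,b\in B$ and all $\lambda$ defined at $(a,b)$, is a well-defined strictly increasing partial map on $\Q$. Extend it to some $\alpha\in\aut(\Q;<)$. After replacing $f$ by $\hat\alpha^{-1}f$ we may assume that $f$ preserves the values of all height functions. So $(fa)_0=a_0$ and $\delta_c(fa,fb)=\delta_c(a,b)$ for $a,b\in B$.

Fix $c\in\{1,2\}$. Let $S$ be the finite set of levels at which $a_c$ is not blank for some $a\in B\cup B'$. Let $d\in S$, and let $Y$ be a class of the equivalence relation $\delta_c(a,b)\ge_c d$ on $B$. By Lemma~\ref{lem:read}, applied to $Y$ and to $f(Y)$, the assignment
$$a_c(d)[i]\mapsto (fa)_c(d)[i]\qquad (a\in Y,\ i\in\{1,2\})$$
is a well-defined partial isomorphism of $(\Q;\cyc)$. Extend it to an automorphism $\ell_{d,Y}$ of $(\Q;\cyc)$, which we let act on letters entrywise.

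Define $g_c\colon T\to T$ as follows. If $d\in S$ and $x$ agrees at all levels $<_c d$ with the words $a_c$ for $a$ in some class $Y$, then $Y$ is unique and we put $g_c(x)(d):=\ell_{d,Y}(x(d))$. In all other cases we put $g_c(x)(d):=x(d)$. Then $g_c(a_c)=(fa)_c$ for every $a\in B$: at levels in $S$ this holds by construction, and at the other levels both words are blank.

The letter $g_c(x)(d)$ is the image of $x(d)$ under an automorphism of $(\Q;\cyc)$ that depends only on $d$ and on the letters of $x$ at levels $<_c d$. Therefore $g_c$ preserves the $<_c$-least level at which given words differ, as well as equalities and the cyclic order among the entries of their letters at that level. In particular, $g_c$ is injective. It is also surjective. Indeed, to solve $g_c(x)=y$, let $x$ agree with $y$ outside $S$, and determine the finitely many letters $x(d)$ for $d\in S$ in $<_c$-increasing order. Hence $a\mapsto(a_0,g_1(a_1),g_2(a_2))$ is an automorphism of $\fa$ which extends $f$.
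\end{proof}

\begin{proposition}\label{prop:bounded}
The structure $\fa$ is finitely bounded.
\end{proposition}

\begin{proof}
Let $\fb$ be a finite structure all of whose substructures with at most six elements embed into $\fa$. We construct an embedding $a\mapsto a^*$ of $\fb$ into $\fa$.

We first choose the heights. Call $(\lambda,a,b)$ a \emph{term} if $H_{\lambda\lambda}(a,b,a,b)$ holds in $\fb$. Three terms involve at most six elements, so the relations $H_{\lambda\mu}$ define a total preorder on the terms. Choose rationals $\lambda^*(a,b)$ which realise this preorder. An embedding $\iota$ of a substructure of $\fb$ into $\fa$ is called \emph{exact} if $\lambda(\iota a,\iota b)=\lambda^*(a,b)$ for all terms over its domain. Composing with a suitable $\hat\alpha$ shows that every set of at most six elements has an exact embedding.

Put $a_0^*:=\lambda_0^*(a,a)$. Let $\delta_c^*(a,b):=(\lambda_{c1}^*(a,b),\lambda_{c2}^*(a,b))$ if these numbers are defined, and $\delta_c^*(a,b):=\infty$ otherwise. Define $\delta_c^*$ on triples by taking minima as before. Exact embeddings of sets with at most three elements show that $\lambda_0^*(a,b)=a_0^*$, and that $\delta_c^*(a,b)\ge_c d$ is an equivalence relation on $B$ for every $d\in D$.

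Next we choose the letters. Fix $c$, a level $d$, and a class $Y$ of this equivalence relation. On $Y\times\{1,2\}$ define a binary relation $\approx$ and a ternary relation $C$ by the right-hand sides of the two equivalences in Lemma~\ref{lem:read}, evaluated in $\fb$ with $\delta_c^*$ in place of $\delta_c$. Let $\iota$ be an exact embedding of a subset $Y'$ of $Y$. By that lemma, the restrictions of $\approx$ and $C$ to $Y'\times\{1,2\}$ are the preimages of equality and of $\cyc$ under the map $(a,i)\mapsto(\iota a)_c(d)[i]$. Taking $|Y'|\le4$ we see that $\approx$ is an equivalence relation, that $C$ is invariant under $\approx$, and that $C$ induces a cyclic order on the $\approx$-classes.

Embed this cyclic order into $(\Q;\cyc)$, and let $a_c^*(d)[i]$ be the image of the class of $(a,i)$. Taking $|Y'|\le2$ we see that $a_c^*(d)$ is a letter, and that for $a,b\in Y$
\begin{equation}\label{eq:letters}
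a_c^*(d)=b_c^*(d)\iff\delta_c^*(a,b)>_c d.
\end{equation}
If $d$ is not a value of $\delta_c^*$, then there are just two $\approx$-classes, and we choose the embedding so that $a_c^*(d)$ is blank. Thus $a_c^*$ is a word, and $a^*:=(a_0^*,a_1^*,a_2^*)\in A$.

By~\eqref{eq:letters} we have $\delta_c(a^*,b^*)=\delta_c^*(a,b)$ for all $a,b\in B$. So all heights have the chosen values. A relation $H_{\lambda\mu}$ holds in $\fb$ only between terms, because sets with at most four elements embed. Hence $a\mapsto a^*$ preserves the relations $H_{\lambda\mu}$ and their complements. The relations $E^c_{ij}$ and $C^c_{ijk}$ fail in both structures on tuples with $\delta_c^*=\infty$. On a tuple with $\delta_c^*=d\in D$ they have the same truth value in both structures, by the choice of the letters at $d$. Finally, if $a\ne b$, then an exact embedding of $\{a,b\}$ shows that $a_0^*\neq b_0^*$ or that $\delta_c^*(a,b)\neq\infty$ for some $c$. So $a^*\neq b^*$.
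\end{proof}

\subsection{Orbit growth}

\begin{proposition}\label{prop:growth}
There are $O(n^{11})$ types of elements over any $n$-element subset of $A$. Consequently, $o_n(\fa)\le n^{O(n)}$, and $\fa$ is NIP.
\end{proposition}

\begin{proof}
Let $B\subseteq A$ have $n\geq1$ elements. Each $\delta_c$ takes at most $n-1$ values in $D$ on $B$, because the partition of $B$ by initial segments of words becomes strictly finer at each such value. So the height functions take at most $5n$ values on $B$.

Let $a\in A$. For $c\in\{1,2\}$ pick $b^c\in B$ such that $d_c:=\delta_c(a,b^c)$ is $<_c$-maximal. Then
\begin{equation}\label{eq:nearest}
\delta_c(a,b)=\min\big(d_c,\delta_c(b^c,b)\big)\qquad\text{for all } b\in B,
\end{equation}
where the minimum refers to $<_c$. We record the following data.
\begin{itemize}
\item The elements $b^1$ and $b^2$, and which of $d_1,d_2$ equal $\infty$. There are $O(n^2)$ possibilities.
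\item The position of $a_0$ and of the coordinates of $d_1,d_2$, relative to each other and to the heights on $B$. There are $O(n^5)$ possibilities.
\item For each $c$ with $d_c\neq\infty$, the position of the two entries of $a_c(d_c)$ on the circle, relative to each other and to the entries of the letters $b_c(d_c)$ for those $b\in B$ with $\delta_c(a,b)=d_c$. By~\eqref{eq:nearest} and Lemma~\ref{lem:read}, the arrangement of the latter entries is determined by the preceding data. So there are $O(n^4)$ possibilities in total.
\end{itemize}
By~\eqref{eq:nearest}, these data determine the relations $H_{\lambda\mu}$ on $B\cup\{a\}$. Consider a pair or a triple which contains $a$ and an element of $B$. Its $\delta_c$-value is at most $d_c$. If the value is smaller than $d_c$, or if $d_c=\infty$, then replacing $a$ by $b^c$ does not affect the relations $E^c_{ij}$ and $C^c_{ijk}$. Otherwise these relations are determined by the third item. They fail on tuples that consist of $a$ alone. So the data determine the quantifier-free type of $a$ over $B$, and hence its type.

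Adding one element at a time, we obtain $o_n(\fa)\le (Kn^{11})^n$ for some constant $K$. In the same way, for fixed $k$ there are polynomially many types of $k$-tuples over an $n$-element set. A formula $\psi(\bar x;\bar y)$ with the independence property would give $2^n$ types of $|\bar x|$-tuples over a set with at most $n|\bar y|$ elements, for every $n$.
\end{proof}

\section{Failure of the Chain Conditions}

Here we prove the main theorem. Section~\ref{sect:cells} describes two configurations in $\fa$, and Section~\ref{sect:poly} evaluates a map $\Phi\colon A\to\Z[t]$ on them. In Section~\ref{sect:numerals} we combine the configurations into vectors on whose orbits $\Phi$ is constant.

\subsection{Cells}\label{sect:cells}

\begin{definition}
Let $d=(p,q)$ be a level with $q\le p$. A \emph{$c$-fork at $d$} is a quadruple of words which agree at all levels $<_c d$ and whose letters at $d$ form a linked quadruple. A \emph{cell at $d$} is a $16$-tuple
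$$z=\big((p,x^i,y^j)\big)_{1\le i,j\le4},$$
where $(x^1,\dots,x^4)$ is a $1$-fork at $d$ and $(y^1,\dots,y^4)$ is a $2$-fork at $d$. Its \emph{vector} is
$$[z]:=\sum_{i,j=1}^4\sigma_i\sigma_j\,(p,x^i,y^j)\ \in\ \Z A.$$
The cell is \emph{terminal} if $q=p$ and \emph{inner} if $q<p$. The \emph{base} of an inner cell is the element $\beta(z):=(q,x^1,y^1)$ of $A$.
\end{definition}

\begin{lemma}\label{lem:cells}
The following hold.
\begin{enumerate}
\item Terminal cells exist, and every element of $A$ is the base of an inner cell.
\item Every $g\in G$ maps terminal cells to terminal cells and inner cells to inner cells. For inner cells $z$ we have $\beta(gz)=g\beta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ be a word and $d$ a level. Extend $x(d)$ to a linked quadruple with first entry $x(d)$, and change $x$ only at $d$. This gives a quadruple with first entry $x$ that is both a $1$-fork and a $2$-fork at $d$. Now let $(q,x,y)\in A$. Applying this to $x$ and $y$ at the level $(q+1,q)$ gives an inner cell with base $(q,x,y)$. Applying it at $(q,q)$ gives a terminal cell.

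(2) A tuple $(a^{ij})$ is an inner cell with base $b$ if and only if the following conditions hold.
\begin{itemize}
\item All $a^{ij}_0$ have the same value $p$, and $b_0<p$. Put $d:=(p,b_0)$.
\item $\delta_1(a^{ij},a^{i'j'})$ is $\infty$ if $i=i'$ and is $d$ otherwise.
\item $\delta_2(a^{ij},a^{i'j'})$ is $\infty$ if $j=j'$ and is $d$ otherwise.
\item The quadruples $(a^{i1}_1(d))_i$ and $(a^{1j}_2(d))_j$ are linked.
\item $\delta_1(a^{11},b)=\delta_2(a^{11},b)=\infty$.
\end{itemize}
All conditions except the fourth are quantifier-free statements about the relations $H_{\lambda\mu}$. Given these, the fourth is a quantifier-free statement by Lemma~\ref{lem:read}. So the conditions are preserved by $G$. Terminal cells are described in the same way, with $d:=(p,p)$ and without the element $b$.
\end{proof}

\subsection{The polynomial of an element}\label{sect:poly}

For words $x,y$ and a level $d$ put
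$$w_{x,y}(d):=\varphi(x(d))\,\varphi(y(d))\in\{0,1\}.$$
Since $\varphi(o)=0$, this is zero at all but finitely many levels.

\begin{definition}
For $a=(p,x,y)\in A$ and $n\in\N$, let $f_n(a)$ be the number of sequences $p=p_0>p_1>\dots>p_n$ of rationals such that $w_{x,y}$ has the value $1$ at each of the levels
$$(p_0,p_1),\ (p_1,p_2),\ \dots,\ (p_{n-1},p_n),\ (p_n,p_n).$$
We define $\Phi(a):=\sum_{n\in\N}f_n(a)\,t^n$.
\end{definition}

Every entry of such a sequence is the first coordinate of a level at which $x$ is not blank. So there are finitely many sequences altogether, and $\Phi(a)\in\Z[t]$. Sorting the sequences with $n\geq1$ by their entry $p_1$ gives
\begin{equation}\label{eq:rec}
\Phi(p,x,y)=w_{x,y}(p,p)+t\sum_{r<p}w_{x,y}(p,r)\,\Phi(r,x,y).
\end{equation}

\begin{remark}\label{rem:local}
The polynomial $\Phi(r,x,y)$ depends only on $r$ and on the letters of $x$ and $y$ at levels whose first coordinate is at most $r$.
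\end{remark}

The two orders on the levels are needed for the next lemma. It is an integer analogue, for a single level, of the Separation Lemma of~\cite{CFKP}.

\begin{lemma}\label{lem:row}
Let $((p,x^i,y^j))_{i,j}$ be a cell at $(p,q)$, and let $r\in\Q$. Then
$$\sum_{i,j=1}^4\sigma_i\sigma_j\,w_{x^i,y^j}(p,r)=
\begin{cases}1&\text{if } r=q,\\ 0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
The sum equals
$$\Big(\sum_{i=1}^4\sigma_i\,\varphi\big(x^i(p,r)\big)\Big)\cdot\Big(\sum_{j=1}^4\sigma_j\,\varphi\big(y^j(p,r)\big)\Big).$$
If $r<q$, then $(p,r)<_1(p,q)$. So the words $x^i$ agree at $(p,r)$, and the first factor vanishes because $\sum_i\sigma_i=0$. If $r>q$, then $(p,r)<_2(p,q)$, and the second factor vanishes for the same reason. If $r=q$, then both factors are $1$ by Lemma~\ref{lem:link}.
\end{proof}

\begin{proposition}\label{prop:shift}
Let $z$ be a cell. If $z$ is terminal, then $\Phi([z])=1$. If $z$ is inner, then $\Phi([z])=t\,\Phi(\beta(z))$.
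\end{proposition}

\begin{proof}
Let $z=((p,x^i,y^j))_{i,j}$ be a cell at $(p,q)$. A level with first coordinate less than $p$ lies below $(p,q)$ in both orders. At such a level all $x^i$ agree and all $y^j$ agree. By Remark~\ref{rem:local} we therefore have $\Phi(r,x^i,y^j)=\Phi(r,x^1,y^1)$ for all $r<p$. Now~\eqref{eq:rec} yields
$$\Phi([z])=\sum_{i,j}\sigma_i\sigma_j\,w_{x^i,y^j}(p,p)+t\sum_{r<p}\Big(\sum_{i,j}\sigma_i\sigma_j\,w_{x^i,y^j}(p,r)\Big)\Phi(r,x^1,y^1).$$
By Lemma~\ref{lem:row}, the right-hand side is $1$ if $q=p$, and it is $t\,\Phi(q,x^1,y^1)$ if $q<p$.
\end{proof}

\subsection{Numerals}\label{sect:numerals}

\begin{definition}
A \emph{$0$-numeral} is the vector of a terminal cell. An \emph{$(n+1)$-numeral} is a finite sum $\sum_k m_k[z_k]$, with integers $m_k$ and inner cells $z_k$, such that $\sum_k m_k\,\beta(z_k)$ is an $n$-numeral.
\end{definition}

\begin{lemma}\label{lem:numerals}
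Let $n\in\N$.
\begin{enumerate}
\item There is an $n$-numeral, and one can be computed from $n$.
\item If $v$ is an $n$-numeral and $g\in G$, then $gv$ is an $n$-numeral.
\item If $v$ is an $n$-numeral, then $\Phi(v)=t^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are proved by induction on $n$. For (1), start with the vector of a terminal cell. Given an $n$-numeral $\sum_k m_ka^k$, choose inner cells $z_k$ with $\beta(z_k)=a^k$. Then $\sum_k m_k[z_k]$ is an $(n+1)$-numeral. The construction of cells in Lemma~\ref{lem:cells}~(1) is effective when a word is given by the list of its non-blank letters and their levels. Statement (2) follows from Lemma~\ref{lem:cells}~(2), and statement (3) from Proposition~\ref{prop:shift}.
\end{proof}

\begin{theorem}\label{thm:main}
The structure $\fa$ has finite relational signature and is homogeneous, finitely bounded, and NIP. For every non-zero commutative ring $R$ there are submodules $N_0\subseteq N\subseteq RA$ such that $N/N_0$ is a free $R$-module of infinite rank on which $\aut(\fa)$ acts trivially. In particular, $RA$ has at least $2^{\aleph_0}$ submodules, and it satisfies neither the ascending nor the descending chain condition.
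\end{theorem}

\begin{proof}
The first sentence was proved in Section~\ref{sect:structure}. Let $N$ be the $R$-span of all numerals in $RA$. It is a submodule by Lemma~\ref{lem:numerals}~(2). Consider the $R$-linear map $RA\to R[t]$ induced by $\Phi$. If $v$ is an $n$-numeral and $g\in G$, then
$$\Phi(gv)=t^n=\Phi(v)$$
by Lemma~\ref{lem:numerals}. Hence the restriction of $\Phi$ to $N$ is $G$-equivariant, where $G$ acts trivially on $R[t]$. It is surjective because there are $n$-numerals for all $n$. Let $N_0$ be its kernel. Then $N/N_0\cong R[t]$.

For $I\subseteq\N$ let $N(I)$ be the preimage in $N$ of the span of $\{t^n\mid n\in I\}$. This is a submodule, and $N(I)\subseteq N(J)$ if and only if $I\subseteq J$. The last sentence of the theorem follows.
\end{proof}

\begin{corollary}
No expansion of $\fa$, including $\fa$ itself, has the finite length property over any field.
\end{corollary}

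\begin{proof}
The subspaces $N(I)$ are invariant under every subgroup of $G$.
\end{proof}

\subsection{Finite covers}
For a prime $p$, let $G$ act on the first coordinate of $A\times\Z_p$, and let $\Z_p\wr G$ be the group of all permutations
\begin{equation}\label{eq:wreath}
(a,i)\mapsto\big(ga,\ i+h(a)\big)\qquad\text{with } g\in G \text{ and } h\colon A\to\Z_p.
\end{equation}
A closed group between $G$ and $\Z_p\wr G$ is the automorphism group of a finite cover of $\fa$ with fibres of size $p$. In the terminology of~\cite{BB}, this cover is a covering reduct of the trivial cover. As in~\cite{BB}, we obtain such groups as semidirect products of $G$ with closed invariant kernels. For $p=2$ and a different base structure, the following was shown in~\cite{CFKP}.

\begin{corollary}\label{cor:covers}
For every prime $p$ there are $2^{\aleph_0}$ closed groups between $G$ and $\Z_p\wr G$.
\end{corollary}

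\begin{proof}
For a submodule $U$ of $\Z_pA$, let $K_U$ be the group of all $h\colon A\to\Z_p$ whose linear extension vanishes on $U$. It is $G$-invariant and closed under pointwise limits. Hence the permutations~\eqref{eq:wreath} with $h\in K_U$ form a closed subgroup of $\sym(A\times\Z_p)$ which contains $G$. This group determines $K_U$. In turn $K_U$ determines $U$, since a subspace is the intersection of the kernels of the linear forms that vanish on it. So Theorem~\ref{thm:main} gives $2^{\aleph_0}$ groups. There cannot be more, as $\sym(A\times\Z_p)$ has a countable base of open sets.
\end{proof}

\section{Consequences for Linear Equations}

We now use numerals to simulate counter machines by linear algebra. A \emph{two-counter machine} has states $0,1,\dots,m$, of which $0$ is the halting state. Every state $i\geq1$ carries one instruction of one of the following forms, where $c\in\{1,2\}$.
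\begin{itemize}
\item $\operatorname{inc}(c,j)$: add one to counter $c$ and go to state $j$.
\item $\operatorname{test}(c,j,k)$: if counter $c$ is positive, subtract one from it and go to state $j$; otherwise go to state $k$.
\end{itemize}
A \emph{configuration} is a triple $(i,n,n')$ consisting of a state and the values of the two counters.

\begin{theorem}[{Minsky~\cite[Chapter~14]{Minsky}}]\label{thm:minsky}
There is a two-counter machine for which it is undecidable whether it halts from a given configuration.
\end{theorem}

We fix such a machine. For each state $i$ we fix an $i$-numeral and denote its $G$-orbit by $O_i\subseteq\Z A$.

\begin{definition}\label{def:gamma}
Let $\Gamma\subseteq\Z A^3$ consist of the vectors listed below. In this list $u_i,u_j,u_k,u_0$ range independently over $O_i,O_j,O_k,O_0$, the elements $a,a'$ range over $A$, the tuple $z$ ranges over the inner cells, and $z'$ ranges over the terminal cells.
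\begin{enumerate}
\item For each state $i$ with instruction $\operatorname{inc}(1,j)$, the vectors
$$u_i\otimes\beta(z)\otimes a-u_j\otimes[z]\otimes a.$$
\item For each state $i$ with instruction $\operatorname{test}(1,j,k)$, the vectors
$$u_i\otimes[z]\otimes a-u_j\otimes\beta(z)\otimes a\qquad\text{and}\qquad(u_i-u_k)\otimes[z']\otimes a.$$
\item For instructions on counter $2$, the same vectors with the last two factors exchanged.
\item The vectors $u_0\otimes a\otimes a'$.
\end{enumerate}
Let $U_R$ be the $R$-span of $\Gamma$ in $RA^3$.
\end{definition}

\begin{lemma}\label{lem:fg}
The set $\Gamma$ is a union of finitely many $G$-orbits. Hence $U_R$ is a finitely generated submodule of $RA^3$.
\end{lemma}

\begin{proof}
The set $\Gamma$ is invariant by Lemma~\ref{lem:cells}~(2). Each of its members is obtained by substituting a tuple of elements of $A$ into one of finitely many formal expressions. The group $G$ has finitely many orbits on the tuples of any given length.
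\end{proof}

\begin{lemma}\label{lem:simulate}
Let $u\in O_i$, let $v$ be an $n$-numeral, and let $v'$ be an $n'$-numeral. Then $u\otimes v\otimes v'\in U_R$ if and only if the machine halts from $(i,n,n')$.
\end{lemma}

\begin{proof}
Suppose that the machine halts. We argue by induction on the number of steps, for all $u,v,v'$ at once. If $i=0$, then $u\otimes v\otimes v'$ is a linear combination of vectors from item (4) of Definition~\ref{def:gamma}. Otherwise we may assume by symmetry that the instruction at $i$ concerns counter $1$. There are three cases.
\begin{itemize}
\item The instruction is $\operatorname{inc}(1,j)$. By Lemma~\ref{lem:cells}~(1) we can write $v=\sum_l m_l\beta(z_l)$ with inner cells $z_l$. Let $\tilde v:=\sum_l m_l[z_l]$, which is an $(n+1)$-numeral, and pick $\tilde u\in O_j$.
\item The instruction is $\operatorname{test}(1,j,k)$ and $n>0$. Then $v=\sum_l m_l[z_l]$, where $\tilde v:=\sum_l m_l\beta(z_l)$ is an $(n-1)$-numeral. Pick $\tilde u\in O_j$.
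\item The instruction is $\operatorname{test}(1,j,k)$ and $n=0$. Then $v$ is the vector of a terminal cell. Let $\tilde v:=v$ and pick $\tilde u\in O_k$.
\end{itemize}
In each case, expanding $v'$ in the basis $A$ shows that $u\otimes v\otimes v'-\tilde u\otimes\tilde v\otimes v'$ is an integer combination of members of $\Gamma$. The vector $\tilde u\otimes\tilde v\otimes v'$ belongs to the next configuration, so it lies in $U_R$ by induction. Hence $u\otimes v\otimes v'\in U_R$.

For the converse, define an $R$-linear form $\chi$ on $R[t]\otimes R[t]\otimes R[t]$. Let $\chi(t^e\otimes t^l\otimes t^{l'})$ be $1$ if $(e,l,l')$ is a configuration from which the machine runs forever, and $0$ otherwise. Put
$$\psi:=\chi\circ(\Phi\otimes\Phi\otimes\Phi)\colon RA^3\to R.$$
By Proposition~\ref{prop:shift} and Lemma~\ref{lem:numerals}, the map $\Phi\otimes\Phi\otimes\Phi$ sends the vectors from items (1), (2), and (4) to tensors of the forms
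\begin{gather*}
t^i\otimes P\otimes Q-t^j\otimes tP\otimes Q,\qquad
t^i\otimes tP\otimes Q-t^j\otimes P\otimes Q,\\
(t^i-t^k)\otimes1\otimes Q,\qquad\text{and}\qquad 1\otimes P\otimes Q,
\end{gather*}
in this order, with $P,Q\in R[t]$. We claim that $\chi$ vanishes on them. By linearity we may assume that $P$ and $Q$ are powers of $t$. Then each of the first three tensors is the difference of the monomials for a configuration and for its successor. The machine runs forever from both of these or from neither. The last tensor is the monomial for a halting configuration. This proves the claim, and item (3) is symmetric.

So $\psi$ vanishes on $U_R$. If the machine does not halt from $(i,n,n')$, then
$$\psi(u\otimes v\otimes v')=\chi(t^i\otimes t^n\otimes t^{n'})=1,$$
and therefore $u\otimes v\otimes v'\notin U_R$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
For every non-zero commutative ring $R$, it is undecidable whether a given vector in $\Z A^3$ lies in the finitely generated submodule $U_R$ of $RA^3$.
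\end{theorem}

\begin{proof}
By Lemma~\ref{lem:numerals}~(1), a vector $u\otimes v\otimes v'$ as in Lemma~\ref{lem:simulate} can be computed from $(i,n,n')$. Now apply Theorem~\ref{thm:minsky} and Lemma~\ref{lem:fg}.
\end{proof}

The relations of $\fa$ are computable. So the theorem remains true if the input vector is specified only up to automorphisms, by its coefficients and the finite substructure induced on the elements occurring in it.

\begin{corollary}\label{cor:equations}
Let $F$ be a field, for example $F=\Q$. Both of the following problems are undecidable, where the input is a vector $v\in\Z A^3$.
\begin{enumerate}
\item Does the orbit-finite system $\sum_{\gamma\in\Gamma}X_\gamma\,\gamma=v$ have a solution over $F$ with finitely many non-zero entries?
\item Is there a function $X\colon A^3\to F$ such that $X(v)=1$ and $X(\gamma)=0$ for all $\gamma\in\Gamma$?
\end{enumerate}
\end{corollary}

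\begin{proof}
The first answer is positive exactly if $v\in U_F$, and the second exactly if $v\notin U_F$.
\end{proof}

\section{Conclusion and Open Problems}

Homogeneity in a finite relational signature implies neither chain condition for permutation modules, over any field (Theorem~\ref{thm:main}). It also does not make orbit-finite linear algebra decidable (Corollary~\ref{cor:equations}). Both statements remain true if finite boundedness and NIP are added to the hypotheses. The following questions are not answered by our construction.
\begin{enumerate}
\item Does every Ramsey structure that is homogeneous in a finite relational signature have the finite length property? Evans~\cite{Evans} develops tools for this case.
\item Is equivalence of weighted orbit-finite automata with atoms $\fa$ decidable? The algorithm of~\cite{BFKM} relies on the finite length property. On the other hand, we do not see how to carry out the simulation of Lemma~\ref{lem:simulate} with an automaton.
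\item Is membership decidable for finitely generated submodules of $\Q A$, or of $\Q A^2$? Our simulation uses one factor for the state and one for each counter.
\end{enumerate}

\end{document}
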